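\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FPD}{\operatorname{FPD}}
\newcommand{\FFD}{\operatorname{FFD}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\wgd}{\operatorname{w.gl.dim}}
\newcommand{\gld}{\operatorname{gl.dim}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\N}{\mathbb N}
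\newcommand{\F}{\mathbb F}
\newcommand{\x}{\mathbf x}
\newcommand{\K}{\mathcal K}

\title{Flat Frobenius and Big Finitistic Dimensions of\\ Power Series Rings, Completions and Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-2.5em}
\begin{abstract}
We extend Kunz's regularity theorem to all commutative rings of prime characteristic: if the Frobenius map is flat, then the big finitistic flat and projective dimensions equal the weak global and global dimensions. We then prove a syzygy theorem for power series that needs no Noetherian or coherence hypothesis. If the Frobenius map of \(R\) is finite projective, for instance bijective, and \(\FFD(R)=w\), then
\[
w+n\le\wgd R[[x_1,\dots,x_n]]\le 2(w+n),
\]
and both bounds are attained for all \(w\) and \(n\). More generally, completing such a ring at a finitely generated ideal at most doubles its weak global dimension, and a similar bound holds for infinite products. Finally, if such a ring \(R\) is countable and not Noetherian, and \(w<\infty\), then \(\FPD(R[[x]])\) is finite exactly when \(2^{\aleph_0}<\aleph_\omega\).
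\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.} 13D05, 13A35, 13F25, 13B35.

\noindent\textit{Keywords.} big finitistic dimension; weak global dimension; Frobenius map; formal power series; adic completion.

\section{Introduction}
All rings are commutative and unital, \(p\) is a prime, and \(\N=\{1,2,\dots\}\). The big finitistic dimensions \(\FPD(R)\) and \(\FFD(R)\) are the suprema of the finite projective dimensions and of the finite flat dimensions of \(R\)-modules. They equal \(\gld R\) and \(\wgd R\), respectively, whenever the latter are finite. Write \(\x=x_1,\dots,x_n\), with \(n\ge1\). Hilbert's syzygy theorem \(\wgd R[\x]=\wgd R+n\) holds for every ring \cite{J66}. For power series, change of rings gives only the inequalities
\begin{equation}\label{lower}
\FFD(R[[\x]])\ge\FFD(R)+n,\qquad \FPD(R[[\x]])\ge\FPD(R)+n,
\end{equation}
and the problem is to find upper bounds.

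J{\o}ndrup and Small \cite{JS} proved that \(\wgd R[[x]]=\wgd R+1\) if \(R[[x]]\) is coherent. This hypothesis seldom holds. Building on \cite{Jones,Wang}, Aouichaoui, Jones and Wang \cite{AJW} showed that it fails for most valuation rings of rank one, and that the equality then fails too. Zhang and Xia \cite{ZX} showed that no bound is valid for all rings: every pair \((\FFD(R),\FFD(R[[x]]))\) allowed by \eqref{lower} occurs.

We obtain sharp upper bounds in characteristic \(p\), with a condition on the Frobenius map \(F\) in place of coherence. Let \(F_*R\) be the \(\F_p\)-algebra \(R\) regarded as a module over itself through \(F\). We say that \(R\) has \emph{flat Frobenius}, or \emph{finite projective Frobenius}, if \(F_*R\) is flat, or finitely generated and projective. We call \(R\) \emph{perfect} if \(F\) is bijective; this is not perfectness in the sense of Bass, which is the notion used in \cite{ZX}. Perfect rings, which include all Boolean rings, have finite projective Frobenius. So do polynomial and power series rings over them, and so do \(F\)-finite regular Noetherian rings.

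The first theorem identifies the finitistic dimensions of rings with flat Frobenius.

\begin{theorem}\label{main-kunz}
If an \(\F_p\)-algebra \(R\) has flat Frobenius, then
\[
\FFD(R)=\wgd R,\qquad \FPD(R)=\gld R.
\]
\end{theorem}

A Noetherian local ring has finite finitistic dimensions, so in that case we recover Kunz's theorem that a flat Frobenius forces regularity \cite{Kunz}. Bhatt and Scholze \cite[Section 11]{BS} deduced Kunz's theorem from the finiteness of the global dimension of certain perfect closures of Noetherian rings; related results are due to Gabber (see the same section) and to Asgharzadeh \cite{As1,As2}. We also pass to the perfect closure, but we have no Noetherian ring to compare it with.

The second theorem is the syzygy theorem for power series.

\begin{theorem}\label{main-series}
Let \(R\) have finite projective Frobenius, and put \(w=\FFD(R)\). Then
\[
w+n\le\FFD(R[[x_1,\dots,x_n]])=\wgd R[[x_1,\dots,x_n]]\le2(w+n).
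\]
For every \(p\), every finite \(w\ge0\) and every \(n\ge1\), both bounds are attained, the upper one by a perfect ring \(R\).
\end{theorem}

Thus \(\wgd R[[x_1,\dots,x_n]]\le2n\) for every Boolean ring \(R\). Flatness of the Frobenius map alone is not enough: there is a Pr\"ufer domain \(R\) of characteristic \(p\) with \(\wgd R[[x]]=\infty\) (Remark~\ref{necessary}). The upper bound is a special case of the first part of the next theorem.

\begin{theorem}\label{main-limits}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(A\) have finite projective Frobenius, and let \(\widehat A\) be its completion at a finitely generated ideal. Then \(\wgd\widehat A\le2\wgd A\).
\item Let \((A_\lambda)\) be a family of \(\F_p\)-algebras such that the modules \(F_*A_\lambda\) are projective with a bounded finite number of generators. Then \(\wgd\prod_\lambda A_\lambda\le2\sup_\lambda\wgd A_\lambda\).
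\item For \(d\ge3\), the countable power \(\F_p[[x_1,\dots,x_d]]^{\N}\) has weak global dimension between \(2d-2\) and \(2d\).
\end{enumerate}
\end{theorem}

For example, if \(V\) is the valuation ring of a perfectoid field of characteristic \(p\), then (i) bounds the weak global dimension of \(V\langle T_1^{1/p^\infty},\dots,T_n^{1/p^\infty}\rangle\), and hence of the perfectoid Tate algebra, by \(2n+2\). Part (ii) passes to ultraproducts by localization. Products of two-dimensional regular local rings are coherent of weak global dimension two, and \cite[Lemma 7.7]{ZX} uses a variant of this fact. The rings in (iii) are not coherent.

The projective dimension behaves differently. Recall that \(R\) is an \emph{SFT ring} if every ideal \(P\) contains a finitely generated ideal \(I\) such that, for some \(N\), one has \(a^N\in I\) for all \(a\in P\) \cite{Arnold}.

\begin{theorem}\label{main-continuum}
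\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(R\) be a ring of any characteristic that is not an SFT ring. If \(1\le m<\omega\) and \(\aleph_m\le2^{\aleph_0}\), then \(R[[x]]\) has a flat module of projective dimension \(m+1\).
\item Let \(R\) be a non-Noetherian ring with finite projective Frobenius, \(\FFD(R)<\infty\) and \(|R|\le2^{\aleph_0}\). Then \(\FPD(R[[\x]])=\gld R[[\x]]\) is finite if and only if \(2^{\aleph_0}<\aleph_\omega\).
\end{enumerate}
\end{theorem}

The difficulty in Theorems~\ref{main-series} and~\ref{main-limits} is that completions and products of flat modules need not be flat. We show that they are nevertheless Tor-independent of one another, so that Tor can be computed by resolving both arguments. This accounts for the factor two. The argument depends on the Frobenius map. We do not know whether the bounds have analogues in characteristic zero or in mixed characteristic, and we do not determine the exact value in Theorem~\ref{main-limits}(iii).

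\section{Frobenius and Tor-independence}
This section contains the vanishing statements used in the rest of the paper. Until Section~\ref{sec-continuum}, all rings are \(\F_p\)-algebras. Let \(F^*\) denote base change along \(F\colon A\to A\). If \(F\) is flat, it is faithfully flat, because it induces the identity on the spectrum.

An \(A\)-algebra \(B\) has a relative Frobenius map
\[
\varphi_B\colon F^*B\longrightarrow B,\qquad a\otimes b\longmapsto ab^p,
\]
and \(B\) is \emph{relatively perfect} if \(\varphi_B\) is bijective. When \(A\) is perfect, this means that \(B\) is perfect. We call an \(A\)-module \emph{admissible} if it is isomorphic to a pure submodule of a relatively perfect \(A\)-algebra.

The Frobenius map of a simplicial commutative \(\F_p\)-algebra is zero on all higher homotopy groups \cite[Proposition 11.6]{BS}. Applied to \(B\otimes^{\mathbf L}_AC\), this gives the following statement.

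\begin{lemma}[Bhatt--Scholze]\label{BS}
For \(A\)-algebras \(B\) and \(C\), the Frobenius maps of \(A\), \(B\) and \(C\) induce the zero endomorphism of \(\Tor_i^A(B,C)\) for every \(i>0\).
\end{lemma}

\begin{lemma}\label{vanishing}
Let \(A\) have flat Frobenius, and let \(i>0\).
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For \(A\)-algebras \(B\) and \(C\), the map \(\Tor_i^A(F^*B,F^*C)\to\Tor_i^A(B,C)\) induced by \(\varphi_B\) and \(\varphi_C\) is zero.
\item If \(M\) and \(N\) are admissible, then \(\Tor_i^A(M,N)=0\).
\item For \(f_1,\dots,f_r\in A\), the transition map \(H_i(f_1^p,\dots,f_r^p;A)\to H_i(f_1,\dots,f_r;A)\) of Koszul homology is zero. Hence every finite sequence in \(A\) is weakly proregular.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By flatness the source is \(F^*\Tor_i^A(B,C)\). It is generated by the elements \(1\otimes z\), and the image of \(1\otimes z\) is the image of \(z\) under the endomorphism of Lemma~\ref{BS}.

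(ii) For relatively perfect algebras \(B\) and \(C\), the map in (i) is both bijective and zero. Pure embeddings \(M\to B\) and \(N\to C\) induce injections \(\Tor_i^A(M,N)\to\Tor_i^A(B,N)\to\Tor_i^A(B,C)\).

(iii) Let \(\Lambda=\F_p[X_1,\dots,X_r]\) act on \(A\) through \(X_k\mapsto f_k\), and put \(\mathfrak m=(X_1,\dots,X_r)\). Consider
\[
\Tor_i^\Lambda(\Lambda/\mathfrak m,A)\longrightarrow\Tor_i^\Lambda(\Lambda/\mathfrak m^{[p]},A)\longrightarrow\Tor_i^\Lambda(\Lambda/\mathfrak m,A),
\]
where the first map is induced by the \(p\)th power maps and the second is the transition map. The composite is zero by Lemma~\ref{BS}. The functor \(F^*\) is exact and carries the Koszul complex on the \(f_k\) to the one on the \(f_k^p\). So the image of the first map generates the middle term as an \(A\)-module.
\end{proof}

For perfect algebras over a perfect ring, (ii) is \cite[Lemma 3.16]{BS}.

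\begin{lemma}\label{admissible}
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If \(A\) has finite projective Frobenius, every product of flat \(A\)-modules is admissible.
\item Let \((A_\lambda)\) be as in Theorem~\ref{main-limits}\textup{(ii)}, and put \(A=\prod A_\lambda\). Then \(A\) has finite projective Frobenius, and \(\prod N_\lambda\) is admissible over \(A\) whenever each \(N_\lambda\) is a flat \(A_\lambda\)-module.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The functor \(F^*\) commutes with products and with filtered colimits, so these operations preserve relatively perfect algebras. Products of pure embeddings are pure, since finite systems of linear equations can be solved coordinatewise. It therefore suffices to treat one flat module \(N\). By Lazard's theorem, \(N\) is a directed colimit of finite free modules \(E_\mu\). Choose a basis of each \(E_\mu\), and give \(E_\mu\) the coordinatewise multiplication. The transition maps define split injections of modules \(E_\mu\to\prod_{\nu\ge\mu}E_\nu\). Their colimit is a pure embedding
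\[
N\longrightarrow\varinjlim_\mu\prod_{\nu\ge\mu}E_\nu.
\]
The colimit on the right is taken along projections, so it is a relatively perfect algebra.

(ii) For a fixed \(r\), each \(F_*A_\lambda\) is the image of an idempotent \(r\times r\) matrix over \(A_\lambda\). These matrices form an idempotent matrix over \(A\) with image \(F_*A\). Hence \(F_*A\) is finite projective, and \(F^*\prod B_\lambda=\prod F^*B_\lambda\) for \(A_\lambda\)-algebras \(B_\lambda\). Now take the product of the pure embeddings given by (i).
\end{proof}

\section{Rings with flat Frobenius}
Here we prove Theorem~\ref{main-kunz}. The main step bounds the weak global dimension of a perfect ring in terms of the flat dimensions of its perfect algebras. We write \(R_\perf\) for the colimit of \(R\xrightarrow{F}R\xrightarrow{F}\cdots\). Perfect rings are reduced. Their quotients by radical ideals are perfect, and so are their tensor products over a perfect base.

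\begin{lemma}\label{algebras}
If \(A\) is perfect, then \(\fd_AB\le\FFD(A)\) for every perfect \(A\)-algebra \(B\).
\end{lemma}
\begin{proof}
Let \(g\) be an element of a perfect ring \(C\). All positive fractional powers of \(g\) have the same annihilator. Hence \(\sqrt{gC}=\bigcup_kg^{1/p^k}C\) is the colimit of copies of \(C\) along the multiplications by \(g^{1/p^k-1/p^{k+1}}\), and it is flat. By induction on \(r\), an algebra
\[
A[T_1^{1/p^\infty},\dots,T_m^{1/p^\infty}]\big/\sqrt{(g_1,\dots,g_r)}
\]
has flat dimension at most \(r\) over \(A\). Being finite, this dimension is at most \(\FFD(A)\). Every perfect \(A\)-algebra is a filtered colimit of algebras of this form.
\end{proof}

\begin{lemma}\label{diagonal}
Let \(a\) be a finite matrix over a reduced ring \(B\). Suppose that, of any two minors of \(a\) of the same size, one divides the other. Then \(\Coker a\) is a finite direct sum of modules \(B/tB\), with \(t\in B\).
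\end{lemma}
\begin{proof}
After permuting rows and columns, the entry \(t=a_{11}\) divides all entries. Clearing the first row and column gives a block diagonal matrix with blocks \(t\) and \(a'\), where \(a'\) has entries in \(tB\). If \(\mu\) and \(\mu'\) are minors of \(a'\) of the same size, then \(t\mu\) and \(t\mu'\) are minors of \(a\) of the same size. Say \(t\mu'=ut\mu\). Then \(\mu'-u\mu\in tB\cap\Ann(t)=0\). So \(a'\) satisfies the hypothesis, and induction applies.
\end{proof}

We next construct a finite system of perfect algebras over which this hypothesis holds. Put
\[
\Lambda=\F_p[X,Y],\quad \Lambda_+=\F_p[X,Y/X],\quad \Lambda_-=\F_p[Y,X/Y],\quad \Lambda_0=\F_p[X,(Y/X)^{\pm1}].
\]
Comparing monomials shows that the difference map gives an exact sequence
\begin{equation}\label{blowup}
0\longrightarrow\Lambda\longrightarrow\Lambda_+\oplus\Lambda_-\longrightarrow\Lambda_0\longrightarrow0.
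\end{equation}
Let \(A\) be perfect. A pair \(f,g\in A\) makes \(A\) a \(\Lambda_\perf\)-algebra, and we put \(A_\varepsilon(f,g)=A\otimes_{\Lambda_\perf}(\Lambda_\varepsilon)_\perf\) for \(\varepsilon\in\{+,-,0\}\). Given pairs \((f_1,g_1),\dots,(f_s,g_s)\), define
\[
B_\sigma=A_{\sigma_1}(f_1,g_1)\otimes_A\cdots\otimes_AA_{\sigma_s}(f_s,g_s),\qquad\sigma\in\{+,-,0\}^s.
\]
Each \(B_\sigma\) is perfect, and for each \(k\) one of \(f_k,g_k\) divides the other in \(B_\sigma\). Replacing a sign in \(\sigma\) by \(0\) gives an algebra homomorphism, and these homomorphisms commute.

Let \(G\) be a functor from \(A\)-algebras to chain complexes of \(A\)-modules. The complexes \(G(B_\sigma)\) form a multicomplex, with a difference map as in \eqref{blowup} in each of the \(s\) directions. Let \(\Gamma(G)\) be its total complex, in which \(G(B_\sigma)\) is shifted down by the number of zeros in \(\sigma\). There is a natural map \(G(A)\to\Gamma(G)\). A natural transformation that is a quasi-isomorphism at every \(B_\sigma\) induces a quasi-isomorphism on \(\Gamma\).

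The next lemma is an elementary case of Gabber's descent theorem for perfect schemes; see \cite[Theorem 1.2]{BS}.

\begin{lemma}\label{descent}
For every bounded below complex \(E\) of free \(A\)-modules, the map \(E\to\Gamma(E\otimes_A-)\) is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The map is obtained by tensoring with \(E\) from the case \(E=A\), so we consider that case. The sequence \eqref{blowup} stays exact after passing to perfect closures. By Lemma~\ref{vanishing}(ii), it then stays exact after tensoring with any perfect \(\Lambda_\perf\)-algebra. Apply this to each algebra formed from the first \(s-1\) pairs, and use induction on \(s\).
\end{proof}

\begin{proposition}\label{bound}
Let \(A\) be perfect, and suppose that every perfect \(A\)-algebra has flat dimension at most \(e<\infty\). Then \(\wgd A\le2e+1\).
\end{proposition}
\begin{proof}
Let \(z\in\Tor_j^A(M,N)\) with \(j>2e+1\), and let \(E\) be a free resolution of \(M\). A cycle representing \(z\) lies in \(P\otimes_AN\) for some subcomplex \(P\subseteq E\) spanned by finitely many basis elements. Form the algebras \(B_\sigma\) using all pairs of minors of the differential \(a\colon P_{e+1}\to P_e\).

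For a chain complex \(C\) in nonnegative degrees, let
\[
\tau C=\bigl(0\to\Coker(C_{e+1}\to C_e)\to C_{e-1}\to\cdots\to C_0\to0\bigr).
\]
The natural map \(C\to\tau C\) is a quasi-isomorphism if \(H_i(C)=0\) for \(i>e\). By hypothesis this applies to every \(E\otimes_AB_\sigma\). Together with Lemma~\ref{descent}, it shows that the lower map in the commutative square
\[
\begin{CD}
P@>>>Q:=\Gamma\bigl(\tau(P\otimes_A-)\bigr)\\
@VVV@VVV\\
E@>>>\Gamma\bigl(\tau(E\otimes_A-)\bigr)
\end{CD}
\]
is a quasi-isomorphism. Hence \(P\to E\) factors through \(Q\) in the derived category.

The complex \(Q\) is bounded and lies in degrees at most \(e\). By Lemma~\ref{diagonal}, its terms are finite direct sums of modules \(B/tB\), where \(B\) is one of the \(B_\sigma\) and \(t\in B\) may be zero. Since \(B\) is reduced, \(\Ann_B(t)\) is a radical ideal, so \(B/\Ann_B(t)\) is a perfect \(A\)-algebra. The exact sequence
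\[
0\longrightarrow B/\Ann_B(t)\xrightarrow{\ t\ }B\longrightarrow B/tB\longrightarrow0
\]
gives \(\fd_AB/tB\le e+1\). Therefore \(H_j(Q\otimes_A^{\mathbf L}N)=0\), and \(z=0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-kunz}]
It suffices to show that each global dimension is finite when the corresponding finitistic dimension is finite.

Suppose \(e=\FFD(R)<\infty\). Write \(A=R_\perf=\varinjlim R_k\), where each \(R_k\) is a copy of \(R\). Then \(A\) is faithfully flat over every \(R_k\). An \(A\)-module of finite flat dimension has finite flat dimension over \(R_k\), and this dimension is at most \(e\). Since \(\Tor^A=\varinjlim\Tor^{R_k}\) on \(A\)-modules, we get \(\FFD(A)\le e\). Faithful flatness, Lemma~\ref{algebras} and Proposition~\ref{bound} now give \(\wgd R\le\wgd A\le2e+1\).

Suppose \(\FPD(R)<\infty\). By Jensen's theorem \cite[Proposition 6]{J70}, every flat \(R\)-module then has finite projective dimension. In particular \(\FFD(R)\le\FPD(R)\). By the first part, every module has finite flat dimension, and hence finite projective dimension.
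\end{proof}

\section{Completions and products}
We turn to Theorem~\ref{main-limits}. In both of its upper bounds we use the following standard fact. If \(E\to M\) and \(E'\to M'\) are resolutions of length \(d\) with \(\Tor_{>0}(E_i,E'_j)=0\) for all \(i,j\), then \(E\otimes E'\) computes \(\Tor(M,M')\), and so
\begin{equation}\label{double}
\Tor_j(M,M')=0\qquad(j>2d).
\end{equation}

\subsection{Complete modules with flat reductions}
Let \(A\) have finite projective Frobenius and \(d=\wgd A<\infty\). Let \(I\) be a finitely generated ideal, \(A_k=A/I^k\), and \(S=\varprojlim A_k\). By \emph{complete} we mean \(I\)-adically complete and separated. The ideals \((I^k)^{[p]}\) are cofinal with the powers of \(I\), so \(F_*S=F_*A\otimes_AS\). Thus \(S\) has finite projective Frobenius. We use three known facts.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item If \((M_k)\) is an inverse system of \(A_k\)-modules with \(M_{k+1}/I^kM_{k+1}=M_k\), then its limit \(M\) is complete and \(M/I^kM=M_k\) \cite[Theorem 0.2]{Y}.
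\item Kernels and images of homomorphisms between complete modules are complete, because they are derived complete and separated \cite[Tags 091T, 091U]{Stacks}.
\item Suppose \(I\) is generated by a weakly proregular sequence. If \(\widehat E\) is the completion of a free \(A\)-module and \(N\) is an \(A_k\)-module, then \(\Tor_{>0}^A(\widehat E,N)=0\) \cite[Theorem 0.4]{Y}.
\end{enumerate}
The hypothesis of (C3) holds by Lemma~\ref{vanishing}(iii).

Let \(\K\) be the class of complete \(S\)-modules \(K\) such that \(K_k=K/I^kK\) is flat over \(A_k\) for all \(k\). By (C1) it contains the completions of free modules.

\begin{lemma}\label{resolution}
If \(d\ge1\), every finitely presented \(S\)-module \(M\) has a resolution of length \(d\) by modules in \(\K\).
\end{lemma}
\begin{proof}
Write \(M=S^m/Z_1\), where \(Z_1\) is the image of a finite matrix. It is complete by (C2). Every complete module is a quotient of the completion of a free module. So (C2) gives exact sequences \(0\to Z_{i+1}\to\widehat E_i\to Z_i\to0\), with \(E_i\) free and all \(Z_i\) complete. By (C3),
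\[
\Tor_1^A(Z_d,N)\cong\Tor_{d+1}^A(M,N)=0
\]
for every \(A_k\)-module \(N\). Hence \(Z_d\otimes_A-\) is exact on \(A_k\)-modules, and \(Z_d\in\K\).
\end{proof}

\begin{lemma}\label{apriori}
If \(K,K'\in\K\), then \(\Tor_j^S(K,K')=0\) for \(j>2d\).
\end{lemma}
\begin{proof}
Each \(K_k\) has a flat \(A\)-resolution of length \(d\). By (C3), tensoring with \(S\) turns it into a flat \(S\)-resolution of \(K_k\). By Lemma~\ref{admissible}(i), the product of these resolutions resolves \(\Pi=\prod_kK_k\) by admissible \(S\)-modules. The same holds for \(\Pi'=\prod_kK'_k\). Lemma~\ref{vanishing}(ii) and \eqref{double} give \(\Tor_j^S(\Pi,\Pi')=0\) for \(j>2d\). Since \(K=\varprojlim K_k\) with surjective transition maps, there is an exact sequence \(0\to K\to\Pi\to\Pi\to0\), and likewise for \(K'\). The two long exact sequences finish the proof.
\end{proof}

The Frobenius map now improves this to vanishing in all positive degrees.

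\begin{proposition}\label{independent}
If \(K,K'\in\K\), then \(\Tor_j^S(K,K')=0\) for all \(j>0\).
\end{proposition}
\begin{proof}
For \(K\in\K\), consider the \(S\)-algebra \(C=\varprojlim_k\Sym_{A_k}(K_k)\). Symmetric algebras of flat modules are flat, so \(C\in\K\) by (C1). The module \(K\) is a direct summand of \(C\). We claim that there is an exact sequence
\begin{equation}\label{frobenius-sequence}
0\longrightarrow F^*C\xrightarrow{\ \varphi_C\ }C\longrightarrow Q\longrightarrow0
\end{equation}
with all three terms in \(\K\).

Because \(F_*S\) is finite projective, \(F^*\) commutes with inverse limits. So \(F^*C\) is the limit of the modules \(F^*(C_k)=F^*C/(I^k)^{[p]}F^*C\), which are flat over \(A/(I^k)^{[p]}\). Thus \(F^*C\in\K\). The reduction of \(\varphi_C\) modulo \(I^k\) is the relative Frobenius map of \(\Sym_{A_k}(K_k)\) over \(A_k\). For a polynomial algebra this map is injective with free cokernel. By Lazard's theorem, in our case it is injective with flat cokernel. These cokernels form a system as in (C1), and passing to the limit gives \eqref{frobenius-sequence}.

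Suppose that the proposition fails. By Lemma~\ref{apriori}, there is a largest \(j>0\) such that \(\Tor_j^S(K,K')\ne0\) for some \(K,K'\in\K\). Let \(C\) and \(C'\) be the algebras attached to such a pair. Since \(\Tor_{j+1}^S\) vanishes on pairs of modules in \(\K\), the sequences \eqref{frobenius-sequence} for \(C\) and \(C'\) show that both maps in
\[
\Tor_j^S(F^*C,F^*C')\longrightarrow\Tor_j^S(C,F^*C')\longrightarrow\Tor_j^S(C,C')
\]
are injective. Their composite is zero by Lemma~\ref{vanishing}(i). Hence the first term, which is \(F^*\Tor_j^S(C,C')\), vanishes. Faithful flatness gives \(\Tor_j^S(C,C')=0\). This module contains \(\Tor_j^S(K,K')\) as a direct summand, a contradiction.
\end{proof}

\subsection{Products of regular local rings}
For the lower bound in Theorem~\ref{main-limits}(iii) we need resolutions that begin with modules of bounded rank and end with large ones. The construction is in the spirit of Bruns \cite{Bruns}.

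\begin{lemma}\label{syzygies}
Let \(T=\F_p[[x_1,\dots,x_d]]\) with \(d\ge3\), and let \(U\) be its punctured spectrum. There are integers \(b_0,\dots,b_{d-2}\) and, for every \(m\in\N\), an exact sequence
\[
0\longrightarrow Z_m\longrightarrow T^{b_{d-2}}\longrightarrow\cdots\longrightarrow T^{b_0}\longrightarrow M_m\longrightarrow0
\]
in which \(M_m\) is locally free on \(U\) and \(Z_m\) is minimally generated by \(m+d-1\) elements.
\end{lemma}
\begin{proof}
Let \(Z_m\) be the cokernel of the map \(T^m\to T^{m+d-1}\) that multiplies polynomials in \(z\) of degree less than \(m\) by \(x_1+x_2z+\cdots+x_dz^{d-1}\). This map is injective over every residue field of \(U\). So \(Z_m\) is locally free of rank \(d-1\) on \(U\), has projective dimension one, and has the stated number of generators.

Let \(N\) be a finitely generated module with \(\pd N<d\) that is locally free of rank \(r\) on \(U\). By Forster's theorem \cite{Forster}, a projective module of rank \(r\) over the \((d-1)\)-dimensional ring \(T[1/x_i]\) is generated by \(r+d-1\) elements. Hence \(b=d(r+d-1)\) elements of the dual of \(N\) generate that dual on \(U\). They define a map \(N\to T^b\) that is locally split injective on \(U\). It is injective, because \(N\) has positive depth. Its cokernel is locally free of rank \(b-r\) on \(U\) and has projective dimension at most \(\pd N+1\). Starting from \(Z_m\), we may repeat this step \(d-1\) times, and the ranks that occur do not depend on \(m\).
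\end{proof}

\begin{proof}[Proof of Theorem \ref{main-limits}]
For the upper bounds it suffices to consider Tor of finitely presented modules.

(i) We may assume \(d=\wgd A<\infty\). If \(d=0\), the ideal is generated by an idempotent and \(\widehat A\) is a direct factor of \(A\). If \(d\ge1\), combine Lemma~\ref{resolution}, Proposition~\ref{independent} and \eqref{double}.

(ii) Assume \(d=\sup\wgd A_\lambda<\infty\). A finitely presented module over \(\prod A_\lambda\) is the cokernel of a finite matrix, so it is the product \(\prod M_\lambda\) of the coordinate cokernels. Choose flat resolutions of length \(d\) of the \(M_\lambda\). By Lemma~\ref{admissible}(ii), their product is a resolution by admissible modules. Apply Lemma~\ref{vanishing}(ii) and \eqref{double}.

(iii) The upper bound follows from (ii). With the notation of Lemma~\ref{syzygies}, put
\[
A=T^{\N},\qquad M=\prod_mM_m,\qquad Z=\prod_mZ_m,\qquad G=\prod_mT^{m+d-1}.
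\]
The product of the exact sequences in that lemma has middle terms \(A^{b_i}\). Hence
\[
\Tor_{d-2}^A(M,G)=\Coker\Bigl(Z\otimes_AG\longrightarrow\prod_mZ_m^{\,m+d-1}\Bigr).
\]
In the image of a sum of \(s\) elementary tensors, all entries of the \(m\)th coordinate lie in a submodule of \(Z_m\) with \(s\) generators. So the element whose \(m\)th coordinate lists the generators of \(Z_m\) is not in the image, and this Tor module is nonzero.

Choose \(n_m\ge1\) such that multiplication by each \(x_i^{n_m}\) on \(M_m\) factors through \(T^{b_0}\). This is possible because \(M_m[1/x_i]\) is projective. The elements \(f_i=(x_i^{n_m})_m\in A\) then annihilate \(\Tor_{>0}^A(M,-)\), and they form a regular sequence on \(G\). Let \(j\ge d-2\) be the largest integer with \(\Tor_j^A(M,G)\ne0\). The long exact sequences give
\[
\Tor_{j+d}^A\bigl(M,G/(f_1,\dots,f_d)G\bigr)\cong\Tor_j^A(M,G)\ne0.
\]
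Thus \(\wgd A\ge2d-2\).
\end{proof}

\section{Formal power series rings}
The upper bound in Theorem~\ref{main-series} will follow from the result on completions. Most of this section is devoted to a ring that attains it.

Fix \(w\ge0\). If \(w\ge1\), let \(D\) be the perfect closure of \(\F_p[s]_{(s)}\), a valuation domain of rank one. Put
\[
L=D[1/s],\qquad S=L[y_1^{1/p^\infty},\dots,y_w^{1/p^\infty}],\qquad\mathfrak n=\sqrt{(y_1,\dots,y_w)S}.
\]
If \(w=0\), put \(D=L=S=\F_p\) and \(\mathfrak n=0\). In both cases let \(H=D+\mathfrak n\subseteq S\), and let \(R_w\) be the ring of eventually constant sequences in \(H\). All these rings are perfect.

\begin{lemma}\label{coefficient}
One has \(\FFD(R_w)=\wgd R_w=w\).
\end{lemma}
\begin{proof}
For a regular nonunit \(c\) of a ring \(T\), \cite[Theorem 2.4]{ZX} states that
\[
\FFD(T)=\max\{\FFD(T/cT)+1,\ \FFD(T[1/c])\}.
\]
Let \(w\ge1\). Applied to \(D\), the formula gives \(\FFD(D/sD)=0\). We have \(H/sH=D/sD\) and \(H[1/s]=S\). The ring \(S\) is an increasing union of polynomial rings in \(w\) variables over the field \(L\), and it contains a regular sequence of length \(w\). So \(\wgd S=w\), and \(\FFD(H)=w\). By Theorem~\ref{main-kunz}, \(\wgd H=w\). This also holds for \(w=0\). Finally, \(R_w\) is an increasing union of finite powers of \(H\), and it has \(H\) as a direct factor.
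\end{proof}

\begin{lemma}\label{series}
If \(w\ge1\), the series \(u=\sum_{j\ge0}s^{-j^2}x_1^j\in L[[\x]]\) does not lie in \(\Frac(D[[\x]])\).
\end{lemma}
\begin{proof}
Suppose \(gu\in D[[\x]]\) with \(0\ne g\in D[[\x]]\). Taking the coefficient of a suitable monomial in \(x_2,\dots,x_n\) and dividing by a power of \(x_1\), we may assume that \(g\in D[[x_1]]\) has constant term \(c\ne0\). By induction, the coefficient of \(x_1^j\) in \(u\) lies in \(c^{-j-1}D\). Since \(D\) has rank one, this fails for large \(j\).
\end{proof}

\begin{proposition}\label{sharp}
The ring \(A=R_w[[x_1,\dots,x_n]]\) satisfies \(\wgd A\ge2(w+n)\).
\end{proposition}
\begin{proof}
Projection to the even and to the odd coordinates gives two \(A\)-algebras
\[
B=\prod_{m\text{ even}}S[[\x]],\qquad C=\prod_{m\text{ odd}}S[[\x]].
\]
Each of \(A,B,C\) is a power series ring over a perfect ring. So each of \(F_*A,F_*B,F_*C\) is free over the respective ring on the monomials \(\x^\alpha\) with \(0\le\alpha_i<p\). Hence \(B\) and \(C\) are relatively perfect over \(A\), and \(\Tor_{>0}^A(B,C)=0\) by Lemma~\ref{vanishing}(ii).

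Let \(e_m\in R_w\) be the idempotent of the \(m\)th coordinate, and define elements of \(A\) by
\[
f_i=\sum_{m\text{ even}}e_mx_i^m,\qquad g_i=\sum_{m\text{ odd}}e_mx_i^m\qquad(1\le i\le n).
\]
Write \(\mathbf y,\mathbf f,\mathbf g\) for the three sequences, regarding each \(y_j\) as a constant sequence. In the \(m\)th coordinate of \(B\), the sequence \(\mathbf y,\mathbf f\) becomes \(y_1,\dots,y_w,x_1^m,\dots,x_n^m\). Thus \(\mathbf y,\mathbf f\) is regular on \(B\), and likewise \(\mathbf y,\mathbf g\) is regular on \(C\). It follows that the Koszul complex of \(B\otimes_AC\) on \(\mathbf y,\mathbf f,\mathbf y,\mathbf g\) computes Tor of the two quotients. In the top degree,
\begin{equation}\label{top}
\Tor_{2(w+n)}^A\bigl(B/(\mathbf y,\mathbf f)B,\ C/(\mathbf y,\mathbf g)C\bigr)\cong\{z\in B\otimes_AC:(\mathbf y,\mathbf f,\mathbf g)z=0\}.
\end{equation}
Each \(f_i\) maps to zero in \(C\) and each \(g_i\) maps to zero in \(B\), so these elements annihilate \(B\otimes_AC\).

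Let \(L_0\) and \(L_1\) be ultrapowers of \(L\) for nonprincipal ultrafilters on the even and on the odd numbers. Reducing coefficients modulo \(\mathfrak n\) and passing to the ultrapowers gives homomorphisms \(B\to L_0[[\x]]\) and \(C\to L_1[[\x]]\). On \(A\) both induce the same homomorphism to \(D[[\x]]\), which sends each coefficient to its eventual value modulo \(\mathfrak n\). We obtain a ring homomorphism
\[
B\otimes_AC\longrightarrow\Frac(L_0[[\x]])\otimes_{\Frac(D[[\x]])}\Frac(L_1[[\x]])\ne0.
\]
If \(w=0\), it shows that \(z=1\) is a nonzero element of \eqref{top}. If \(w\ge1\), take \(z=u\otimes1-1\otimes u\), with \(u\) embedded diagonally in \(B\) and \(C\). Its image is nonzero, because \(1\) and \(u\) are linearly independent over \(\Frac(D[[\x]])\) by Lemma~\ref{series}. On the other hand, \(y_ju\) has coefficients in \(\mathfrak n\), so it lies in \(A\), and \(y_jz=0\). In both cases \eqref{top} is nonzero.
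\end{proof}

\begin{proof}[Proof of Theorem \ref{main-series}]
The lower bound is \eqref{lower}, and it settles the case \(w=\infty\). Let \(w<\infty\). Theorem~\ref{main-kunz} gives \(\wgd R=w\), so \(\wgd R[\x]=w+n\). The module \(F_*(R[\x])\) is a direct sum of \(p^n\) copies of \(F_*R\otimes_RR[\x]\), so it is finite projective. Theorem~\ref{main-limits}(i), applied to the ideal \((\x)\), gives \(\wgd R[[\x]]\le2(w+n)\). Being finite, this dimension equals \(\FFD(R[[\x]])\).

The lower bound is attained by \(R=\F_p[y_1,\dots,y_w]\). The upper bound is attained by \(R_w\), by Lemma~\ref{coefficient} and Proposition~\ref{sharp}.
\end{proof}

\begin{remark}\label{necessary}
Finiteness of the Frobenius map cannot be omitted. The ring \(R=\F_p[s]_{(s)}+y\,\F_p(s)[y]\) is a Pr\"ufer domain, so it has flat Frobenius and \(\wgd R=1\). Let \(O\) be the localization of \(R[[x]]\) at the prime \(\mathfrak p=y\,\F_p(s)[y][[x]]\), and let \(\mathfrak m\) be its maximal ideal. Since \(\mathfrak p^2=y\mathfrak p\), the maximal ideal of \(O/yO\) has square zero. It is nonzero, because the proof of Lemma~\ref{series} gives \(u\notin O\), whereas \(yu\in\mathfrak p\). So the residue field has infinite flat dimension over \(O/yO\), and so does the nonzero vector space \(\mathfrak m/y\mathfrak m\). As \(y\) is regular on \(O\) and on \(\mathfrak m\), we get \(\fd_O\mathfrak m=\infty\). Hence \(\wgd R[[x]]=\infty\).
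\end{remark}

\section{Projective dimension and the continuum}\label{sec-continuum}
It remains to prove Theorem~\ref{main-continuum}. We use two results of Osofsky, for \(1\le m<\omega\).
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item An \(\aleph_m\)-presented flat module has projective dimension at most \(m+1\). In particular, \(\gld A\le\wgd A+m+1\) if \(|A|\le\aleph_m\) \cite{O68}.
\item Call a family of idempotents \(e_\alpha\) \emph{independent} if \(\prod_{\alpha\in J}e_\alpha\prod_{\beta\in J'}(1-e_\beta)\ne0\) for all disjoint finite sets \(J,J'\). An ideal generated by an independent family of \(\aleph_m\) idempotents has projective dimension \(m\) \cite[Theorem A]{O70}.
\end{enumerate}
The device of inverting one series to make idempotents available for (O2) comes from \cite[Section 7]{ZX}. We combine it with Arnold's choice of coefficients in a ring that is not SFT \cite{Arnold}.

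\begin{lemma}\label{SFT}
If \(R\) is an SFT ring of characteristic \(p\) and \(F_*R\) is finitely generated, then \(R\) is Noetherian.
\end{lemma}
\begin{proof}
Otherwise there is an ideal \(P\) that is maximal among the ideals that are not finitely generated. Then \(R/P\) is Noetherian. Choose a finitely generated ideal \(I\subseteq P\) and a power \(q\) of \(p\) with \(a^q\in I\) for all \(a\in P\). The \(q\)th power map is a finite ring homomorphism \(R/P\to R/I\). So \(R/I\) is Noetherian and \(P\) is finitely generated, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-continuum}]
(i) Inside an ideal that violates the SFT condition, choose \(a_1,a_2,\dots\) with \(a_k^k\notin(a_1,\dots,a_{k-1})\). Put
\[
A=R[[x]],\qquad C=\prod_{k\ge1}A/(a_1,\dots,a_{k-1},x^{(k+1)!}),\qquad f_X=\sum_{k\in X}a_kx^{k!}\quad(X\subseteq\N).
\]
Write \(f=f_{\N}\), and let \(e_X\in C\) be the characteristic idempotent of \(X\). The \(k\)th coordinate of \(f\) in \(C\) is \(a_kx^{k!}\), and the image of \(f_X\) is \(e_Xf\). The \(k\)th coordinate of \(f^N\) is nonzero for all \(k\ge N\). Hence \(e_X\ne0\) in \(C[1/f]\) whenever \(X\) is infinite.

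Since \(\aleph_m\le2^{\aleph_0}\), there is a family \((X_\alpha)_{\alpha<\omega_m}\) of subsets of \(\N\) such that the intersection of finitely many of them with the complements of finitely many others is always infinite \cite[Lemma 7.7]{Jech}. The idempotents \(1-e_{X_\alpha}\) are then independent in \(C[1/f]\). Let \(\Sigma\subseteq A\) be the multiplicative set generated by \(f\) and the \(f_{X_\alpha}\). By (O2), the module
\[
\Sigma^{-1}A\otimes_AC[1/f]=C[1/f]\big/(1-e_{X_\alpha}:\alpha<\omega_m)
\]
has projective dimension \(m+1\) over \(C[1/f]\). As \(\Sigma^{-1}A\) is flat, its projective resolutions stay exact under base change. So \(\pd_A\Sigma^{-1}A\ge m+1\). Equality follows from (O1), because \(|\Sigma|\le\aleph_m\).

(ii) As shown in Section~4, \(R[[\x]]\) has finite projective Frobenius. So its two dimensions agree by Theorem~\ref{main-kunz}. If \(2^{\aleph_0}=\aleph_m\) with \(m<\omega\), then \(|R[[\x]]|\le\aleph_m\). Theorem~\ref{main-series} and (O1) give
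\[
\gld R[[\x]]\le2(\FFD(R)+n)+m+1.
\]
Otherwise \(\aleph_m\le2^{\aleph_0}\) for every \(m<\omega\). By Lemma~\ref{SFT}, \(R\) is not an SFT ring. So \(\FPD(R[[x_1]])=\infty\) by (i), and \eqref{lower} extends this to \(R[[\x]]\).
\end{proof}

\end{document}
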